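\documentclass[10pt]{article}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sym}{\sum_{\rm sym}}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{center}
{\Large\bf The Trace Anomaly Form Factor of the Pion in Perturbative QCD\\[2mm]
at Next-to-Next-to-Leading Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the order-$\alpha_s^4$ term of the trace form factor of the pion, $\Theta_\pi=Q^2(A_\pi+3D_\pi)/2$, at large momentum transfer. This is one order beyond existing results. We obtain it for the lowest conformal wave of the distribution amplitude, which is normalized by $f_\pi$ alone. The full dependence on color and flavor is kept, including all terms proportional to the beta function. The analysis rests on the correlator of the anomaly operator $F^2$ with two flavor currents at the fixed point of QCD in $4-2\eps$ dimensions. There the form factor is given exactly by the coupling derivative of the inverse Adler function, times a ratio of gamma functions. The return to four dimensions requires the one-loop hard kernel to order $\eps$, which we derive. For three flavors and $\mu=Q$ the series is $1+14.94\,\alpha_s/\pi+190.3\,(\alpha_s/\pi)^2$. At $\mu=e^{-5/3}Q$ the two coefficients become $-0.06$ and $-3.83$.
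\end{abstract}

\section{Introduction}

The gravitational form factors (GFFs) of a hadron parametrize the matrix element of the energy--momentum tensor (EMT). The pion has two of them, $A_\pi$ and $D_\pi$. In the chiral limit their scalar combination $\Theta_\pi$ is generated entirely by the trace anomaly \cite{anomaly}, so it measures how the quantum breaking of scale invariance is distributed in the hadron. The pion GFFs are constrained by two-photon data \cite{Kumano} and have been computed on the lattice \cite{lattice}. Their behavior at large momentum transfer enters dispersive analyses through sum rules \cite{BRA}.

In that regime the GFFs factorize into a hard kernel and two pion distribution amplitudes (DAs). Tong, Ma and Yuan obtained the leading order (LO), at which $\Theta_\pi$ is of order $\alpha_s^2$ \cite{TMY}. Corian\`o, Li, Melle and Torcellini inserted the one-loop $TJJ$ vertex into the kernel and studied the dilaton-like exchange that it contains \cite{CLMT}. They stressed that this insertion is only part of the order-$\alpha_s^2$ kernel. Dai, Feng, Jia, Tong and Wang then completed the next-to-leading order (NLO) \cite{Dai}. They also computed the matrix element of $F^2$ at one loop, which gives $\Theta_\pi$ at order $\alpha_s^3$. To our knowledge the next order is not known. It is needed, because at $\mu=Q$ the NLO correction is as large as the leading term.

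In this work we determine the next-to-next-to-leading order (NNLO) for the lowest conformal wave of the DA. We use the fact that QCD is conformal at a fixed point in $d=4-2\eps$, and that a two-loop coefficient in four dimensions follows from its fixed-point value and the $O(\eps)$ term of the one-loop coefficient. This strategy is due to Braun, Manashov, Moch and Schoenleber, who applied it to deeply virtual Compton scattering \cite{BMMSch}; see \cite{Shi} for a recent use. Conformal symmetry was applied earlier to the pion transition form factor in \cite{MMP}, and relations between two- and three-point functions go back to Crewther \cite{Crewther}. Those works rely on the product of two currents near the light cone. A form factor between two pions needs a different fixed-point input, which we obtain from the $JJF^2$ correlator.

Section~\ref{sec:fact} sets up the factorization formula and Section~\ref{sec:emt} recalls the properties of the anomaly operator. In Section~\ref{sec:cft} we solve for the form factor at the fixed point. Section~\ref{sec:kernel} gives the one-loop kernel to order $\eps$. The two are combined and checked in Section~\ref{sec:result}, and Section~\ref{sec:num} discusses the size of the correction. The loop integrands and the nontrivial integrals are in two appendices.

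We find, with $a=\alpha_s(Q)/4\pi$ in the $\overline{\rm MS}$ scheme and $f_\pi\simeq131$ MeV,
\begin{equation}\label{main}
\Theta_*(Q^2)=-\frac{9C_F}{2N_c}\,f_\pi^2\,\alpha_s^2\,\big(\beta_0+\beta_1a+\beta_2a^2\big)\big(1+H_1a+H_2a^2\big)+O(\alpha_s^5),
\end{equation}
where the star denotes the lowest conformal wave, defined in \eqref{phistar}, and
\begin{align}
H_1&=\frac{20}{3}\beta_0-7C_F+\frac23C_A,\label{H1}\\
H_2&=\Big(\frac{607}{18}+2\zeta_2\Big)\beta_0^2
+\beta_0\Big[\Big(\frac{1333}{18}+24\zeta_3\Big)C_A-\Big(\frac{223}{12}+72\zeta_3\Big)C_F\Big]\nn\\
&\quad+\frac32C_F^2+\Big(176\zeta_3-\frac{2047}{12}\Big)C_FC_A-\Big(\frac{319}{3}+104\zeta_3\Big)C_A^2 .\label{H2}
\end{align}
The coefficient $H_2$ is the new result. The higher waves of the DA decrease with $Q^2$. For three flavors their uncomputed NNLO terms are therefore of order $\alpha_s^{4+50/81}$, and the asymptotic expansion of $\Theta_\pi$ is determined through $\alpha_s^4$.

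\section{The trace form factor at large momentum transfer}\label{sec:fact}

We neglect quark masses and set $q=P_2-P_1$, $Q^2=-q^2$ and $\bar P=(P_1+P_2)/2$. The GFFs are defined by
\begin{equation}
\langle\pi(P_2)|T^{\mu\nu}|\pi(P_1)\rangle=2\bar P^\mu\bar P^\nu A_\pi+\tfrac12(q^\mu q^\nu-g^{\mu\nu}q^2)D_\pi .
\end{equation}
In four dimensions the trace anomaly gives
\begin{equation}\label{trace}
\Theta_\pi=\frac{Q^2}{2}(A_\pi+3D_\pi)=\frac{\beta(a)}{2}\,\mathcal F,\qquad
\mathcal F=\langle\pi(P_2)|[F^2]|\pi(P_1)\rangle .
\end{equation}
Here $[F^2]$ is the renormalized operator $F^a_{\mu\nu}F^{a\mu\nu}$ and $\beta(a)=-\beta_0a-\beta_1a^2-\beta_2a^3-\dots$, with
\begin{equation}\label{betas}
\beta_0=\tfrac{11}{3}C_A-\tfrac23n_f,\qquad \beta_1=\beta_0(5C_A+3C_F)-7C_A^2-11C_AC_F .
\end{equation}
We work throughout with gauge-invariant operators, so no off-shell decomposition of the $TJJ$ vertex is needed.

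As in all the calculations cited above, we take leading-twist collinear factorization \cite{ERBL} as given. In $d$ dimensions it reads
\begin{equation}\label{fact}
\mathcal F=\frac{2\pi\alpha_sC_Ff_\pi^2}{N_c}\,(1-\eps)\,\bar\mu^{2\eps}\;\phi\otimes T\otimes\phi,\qquad
\phi\otimes T\otimes\phi=\int_0^1\!dx\,dy\,\phi(x)T(x,y)\phi(y),
\end{equation}
where $\bar\mu^2=\mu^2e^{\gamma_E}/4\pi$ and $\int\phi=1$. Unless stated otherwise, the renormalization and factorization scales equal $Q$. We write $\xb=1-x$, and likewise for other variables, and define
\begin{equation}
u=xy,\qquad v=\xb\yb,\qquad w=1-u-v=x\yb+\xb y,\qquad \Delta=x-y .
\end{equation}
The renormalized kernel is regular at $\eps=0$:
\begin{equation}\label{Texp}
T=T_0+a\,(T_1+\eps T_{11}+\dots)+a^2(T_2+\dots)+\dots,\qquad T_0=\frac{w}{uv}.
\end{equation}
For a charged pion both $\gamma_5$ matrices lie on the same quark trace. With anticommuting $\gamma_5$ they cancel, and $T$ equals the kernel of the vector light-ray operator, which we use below.

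The DA evolves according to $d\phi/d\ln\mu^2=V(a)\otimes\phi$. In the $\overline{\rm MS}$ scheme $V$ is independent of $\eps$, and it is known to three loops \cite{BMMS3}. Current conservation gives it a zero eigenvalue. The lowest conformal wave is the corresponding eigenfunction,
\begin{equation}\label{phistar}
V(a)\otimes\phi_*=0,\qquad \int_0^1dx\,\phi_*(x)=1 .
\end{equation}
The three-loop kernel fixes $\phi_*$ through $a^2$, but we need its explicit form only for checks. To first order it is \cite{Muller}
\begin{equation}\label{phi1}
\phi_*=6x\xb\Big\{1+aC_F\Big(\ln^2\frac{x}{\xb}+2-2\zeta_2\Big)+a\beta_0\Big(\ln x\xb+\frac53\Big)\Big\},\qquad
\int_0^1\! dx\,\frac{\phi_*}{x}=3+a(6C_F-\beta_0).
\end{equation}
The quantity to be computed is
\begin{equation}\label{Hdef}
H(a,\eps)=\frac1{18}\,\phi_*\otimes T\otimes\phi_*,\qquad H(a,0)=1+H_1a+H_2a^2+\dots
\end{equation}
Equations \eqref{trace}, \eqref{fact} and \eqref{Hdef} give the form \eqref{main}.

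Let $\langle f\rangle=2\int dx\,dy\,uv\,f$ denote the same projection with $\phi_*$ replaced by $6x\xb$, so that $\langle T_0\rangle=1$. Neither $T_0$ nor $\phi_*$ depends on $\eps$. Hence, up to terms of third order in $a$ and $\eps$,
\begin{equation}\label{return}
H(a,\eps)=H(a,0)+a\eps\,\langle T_{11}\rangle .
\end{equation}

\section{The anomaly operator and conformal symmetry in $d$ dimensions}\label{sec:emt}

In $d$ dimensions the coupling obeys $da/d\ln\mu^2=a[\beta(a)-\eps]$. Up to operators that do not contribute here, the renormalized and bare anomaly operators are related by $[F^2]=F_0^2/(1-\beta/\eps)$ \cite{KSZ}.

Suppose that $\frac14\chi F_0^2$, with constant $\chi$, is added to the Lagrangian. A rescaling of the gluon field shows that the logarithm of the bare coupling $a_0$ shifts by $\chi$. Since $d\ln a_0/d\ln a=1/(1-\beta/\eps)$, the insertion of $\frac14[F^2]$ at zero momentum acts on correlators of conserved currents as $a\partial_a$, at fixed $\mu$ and $\eps$.

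The coupling stops running when
\begin{equation}\label{fp}
\eps=\beta(a).
\end{equation}
At this point correlators of gauge-invariant operators are conformally covariant in perturbation theory \cite{BMMSconf}. For $\eps>0$ the fixed point requires large $n_f$. This is no restriction, since each perturbative coefficient is a polynomial in $n_f$.

Linearizing the flow around \eqref{fp} shows that $[F^2]$ has dimension $d+2\eta$, where
\begin{equation}\label{eta}
\eta=a\beta'(a),\qquad \eps-\eta=\beta_1a^2+O(a^3).
\end{equation}
It is a primary operator, because there is no gauge-invariant vector of lower dimension with the same parity and charge conjugation.

\section{The $JJF^2$ correlator at the fixed point}\label{sec:cft}

Consider the flavor current $J^\mu=\bar d\gamma^\mu u$. Its two-point function and Adler function are
\begin{equation}
i\!\int\! d^dx\,e^{ipx}\langle TJ^\mu(x)J^{\nu\dagger}(0)\rangle=-p^2\pi^{\mu\nu}(p)\,\Pi(-p^2),\qquad
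\cD(Q^2)=-Q^2\frac{\partial\Pi}{\partial Q^2},
\end{equation}
with $\pi^{\mu\nu}=g^{\mu\nu}-p^\mu p^\nu/p^2$. At the fixed point $\cD\propto Q^{-2\eps}$, and the non-analytic part of $\Pi$ is $\cD/\eps$.

Let $\Gamma^{\mu\nu}(p_1,p_2)$ be the linear response of this function to the perturbation $\frac14\chi(x)[F^2]$. Here $p_1$ is incoming and $p_2$ outgoing, with $Q_i^2=-p_i^2$ and $Q^2=-(p_2-p_1)^2$.

Conformal symmetry allows a single parity-even structure for two conserved currents and a scalar primary \cite{OP,BMS}. We represent it by the anti-de Sitter integral of the vertex $\chi F_{MN}F^{MN}$, which is covariant and conserved by construction \cite{FMMR}. This is only a convenient way of writing the triple-$K$ solution of the Ward identities, and no duality is assumed. With $h=1-\eps$,
\begin{align}\label{tripleK}
\Gamma^{\mu\nu}=\lambda\int_0^\infty\! dz\,z^{1-2h-2\eta}\,\cK_{h+1+2\eta}(Qz)\Big[&\pi^{\mu\alpha}(p_2)\pi_\alpha^{\ \nu}(p_1)\,\partial_z\cK_h(Q_1z)\,\partial_z\cK_h(Q_2z)\nn\\
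&-(p_1\!\cdot\! p_2\,g^{\mu\nu}-p_1^\mu p_2^\nu)\,\cK_h(Q_1z)\,\cK_h(Q_2z)\Big],
\end{align}
where $\cK_\nu(z)=2^{1-\nu}z^\nu K_\nu(z)/\Gamma(\nu)$, so that $\cK_\nu(0)=1$. The integrals are defined by analytic continuation.

Contact terms do not affect what follows. Those polynomial in the momenta drop out of $\cD$ and of the collinear limit. A term $[F^2]\times J\sim\delta^d(x)J$ is excluded by scale invariance for $\eta\ne0$. The constant $\lambda$ is thus the only unknown, and we eliminate it by comparing two limits.

\subsection{The limit of zero momentum transfer}

For $p_1=p_2$ the correlator equals $\pi^{\mu\nu}Q_1^2\,a\partial_a\Pi$. The function $\cK=\cK_h(Q_1z)$ satisfies $\partial_z(z^{1-2h}\partial_z\cK)=Q_1^2z^{1-2h}\cK$. Two integrations by parts then give
\begin{equation}
\int_0^\infty\! dz\,z^{1-2h-2\eta}\big[(\partial_z\cK)^2+Q_1^2\cK^2\big]=2\eta(\eta+h)\int_0^\infty\! dz\,z^{-1-2h-2\eta}\cK^2 .
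\end{equation}
We use the standard integral
\begin{equation}
\int_0^\infty\! dz\,z^{-1-2\eta}K_h(z)^2=\frac{\Gamma(-\eta)^2\,\Gamma(h-\eta)\,\Gamma(-h-\eta)}{2^{3+2\eta}\,\Gamma(-2\eta)} .
\end{equation}
It shows that $a\partial_a\Pi\propto Q_1^{2\eta-2\eps}$, as the renormalization group requires. Passing to the Adler function, we obtain
\begin{equation}\label{lim1}
a\partial_a\cD(Q^2)=\frac\lambda2\Big(\frac Q2\Big)^{2\eta-2\eps}\,\frac{\Gamma(1-\eta)^2\,\Gamma(h-\eta)\,\Gamma(1+\eps-\eta)}{\Gamma(h)^2\,\Gamma(1-2\eta)} .
\end{equation}

\subsection{The collinear limit}

For $Q_1,Q_2\ll Q$ the currents play the role of the two pions. We select the term proportional to $p_2^\mu p_1^\nu(Q_1Q_2)^{-2\eps}$, much as form factors are read off from double poles in holographic models \cite{GR}.

The leading term that is non-analytic in both virtualities is given by the factorization formula \eqref{fact}. Each DA is replaced by the correlator of a current with the light-ray operator. Invariance under transverse rotations selects the vector operator, so no evanescent Dirac structure contributes. Now expand this correlator in eigenfunctions of $V(a)$. Every component other than $\phi_*$ carries an additional anomalous power of $Q_i$ and integrates to zero over $x$. The component that scales as $Q_i^{-2\eps}$ is therefore $\phi_*(x)\,\Pi(Q_i^2)$, and
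\begin{equation}\label{collQCD}
\Gamma^{\mu\nu}\supset p_2^\mu p_1^\nu\,\frac{\cD(Q_1^2)}{\eps}\,\frac{\cD(Q_2^2)}{\eps}\,\frac{\mathcal F_*}{4f_\pi^2},
\end{equation}
where $\mathcal F_*$ is \eqref{fact} evaluated on $\phi_*$.

In \eqref{tripleK} the factor $\cK_{h+1+2\eta}(Qz)$ cuts the integral off at $z\sim1/Q$, so we may expand in $Q_iz$. The leading non-analytic term is
\begin{equation}
\partial_z\cK_h(Q_iz)\supset-\frac{Q_i^2}{2}\,\frac{\Gamma(\eps)}{\Gamma(h)}\Big(\frac{Q_i}{2}\Big)^{-2\eps}z^{2h-1}.
\end{equation}
The product of the two projectors contains $p_2^\mu p_1^\nu\,Q^2/(2Q_1^2Q_2^2)$. The second line of \eqref{tripleK} has no such poles and is power suppressed. With $\int_0^\infty dz\,z^{2s-1}\cK_\nu(z)=2^{2s-1}\Gamma(s)\Gamma(s+\nu)/\Gamma(\nu)$ we find
\begin{equation}\label{lim2}
\Gamma^{\mu\nu}\supset p_2^\mu p_1^\nu\,\frac\lambda4\Big(\frac{Q_1Q_2}{Q^2}\Big)^{-2\eps}\Big(\frac Q2\Big)^{2\eta-2\eps}\,
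\frac{\Gamma(\eps)^2\,\Gamma(h-\eta)\,\Gamma(3-2\eps+\eta)}{\Gamma(h)^2\,\Gamma(2-\eps+2\eta)} .
\end{equation}
Equating \eqref{collQCD} with \eqref{lim2} and removing $\lambda$ with \eqref{lim1} gives
\begin{equation}\label{exact}
\mathcal F_*=4f_\pi^2\,R\,\frac{a\partial_a\cD}{\cD^2},\qquad
R=\frac{\Gamma(1+\eps)^2\,\Gamma(1-2\eta)\,\Gamma(3-2\eps+\eta)}{2\,\Gamma(1-\eta)^2\,\Gamma(1+\eps-\eta)\,\Gamma(2-\eps+2\eta)} .
\end{equation}
This holds to all orders at the fixed point. The derivative is taken at fixed $\eps$, before \eqref{fp} is imposed. Writing $\cD=(N_c/12\pi^2)\,\bar\mu^{-2\eps}\hat\cD$, we have equivalently
\begin{equation}\label{Hfp}
H\big(a,\beta(a)\big)=\frac{R}{1-\eps}\;\frac{\partial_a\hat\cD}{3C_F}\;\frac1{\hat\cD^2}.
\end{equation}

\subsection{Expansion in the coupling}

Let $\hat\Pi$ be the renormalized polarization function in the same normalization. It obeys $[\mu^2\partial_{\mu^2}+(\beta-\eps)a\partial_a-\eps]\hat\Pi=\gamma(a)$, where the anomalous dimension $\gamma$ does not depend on $\eps$. It follows that
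\begin{equation}\label{DRG}
\hat\cD=\gamma+\eps\hat\Pi+(\eps-\beta)\,a\partial_a\hat\Pi .
\end{equation}
At the fixed point this gives
\begin{equation}
\hat\cD=\gamma+\eps\hat\Pi,\qquad \partial_a\hat\cD=\gamma'+(\eps-\eta)\,\partial_a\hat\Pi .
\end{equation}
Because $\eps-\eta$ is of order $a^2$, we need $\hat\Pi$ only through two loops. The required non-singlet results are known \cite{Adler}. In our normalization, and at $\mu=Q$, they are
\begin{align}
\hat\Pi&=\frac53+\Big(\frac{28}{9}-\frac{\zeta_2}{2}\Big)\eps+3C_F\,c\,a+\dots,\qquad c=\frac{55}{12}-4\zeta_3,\\
\gamma&=1+3C_Fa+C_F\Big(\frac{11}{4}\beta_0-\frac32C_F+C_A\Big)a^2+C_F\,g_3\,a^3+\dots,\\
g_3&=-\frac{69}{2}C_F^2+\frac{430}{9}C_FC_A+\frac{5815}{324}C_A^2-\frac{169}{9}C_Fn_f-\frac{769}{162}C_An_f-\frac{77}{81}n_f^2\nn\\
&\quad+\frac{88}{3}\zeta_3(C_F-C_A)(n_f-C_A).
\end{align}
In terms of $\beta_0$ the last coefficient is
\begin{align}\label{g3}
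g_3&=-\frac{77}{36}\beta_0^2+\beta_0\Big(\frac{169}{6}C_F+\frac{821}{36}C_A\Big)-\frac{69}{2}C_F^2-\frac{111}{2}C_FC_A-\frac{443}{12}C_A^2\nn\\
&\quad+44\zeta_3(C_F-C_A)(3C_A-\beta_0).
\end{align}
Substituting \eqref{fp} and \eqref{eta}, the three factors in \eqref{Hfp} become
\begin{align}
\frac{R}{1-\eps}&=1+\frac32\beta_0a+\Big[2\beta_1+\Big(\frac32+2\zeta_2\Big)\beta_0^2\Big]a^2,\\
\frac{\partial_a\hat\cD}{3C_F}&=1+\Big(\frac{11}{6}\beta_0-C_F+\frac23C_A\Big)a+(g_3+c\,\beta_1)\,a^2,\\
\frac1{\hat\cD^2}&=1+\Big(\frac{10}{3}\beta_0-6C_F\Big)a\nn\\
&\quad+\Big[\Big(\frac{19}{9}+\zeta_2\Big)\beta_0^2+\frac{10}{3}\beta_1-(8+24\zeta_3)\beta_0C_F+30C_F^2-2C_FC_A\Big]a^2 .
\end{align}
Their product is $1+H_1a+H_2^{\rm fp}a^2$, with $H_1$ as in \eqref{H1} and
\begin{align}\label{H2fp}
H_2^{\rm fp}&=g_3+\Big(\frac{119}{12}-4\zeta_3\Big)\beta_1+\Big(\frac{629}{36}+3\zeta_2\Big)\beta_0^2\nn\\
&\quad-\Big(\frac{197}{6}+24\zeta_3\Big)\beta_0C_F+\frac{29}{9}\beta_0C_A+36C_F^2-6C_FC_A .
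\end{align}

\section{The one-loop hard kernel to order $\eps$}\label{sec:kernel}

\subsection{Kinematics and notation}

We take all partons outgoing and on shell. The two quark lines are $\bar u(k_1)\Gamma_{\rm I}v(k_2)$ and $\bar u(k_3)\Gamma_{\rm II}v(k_4)$, with
\begin{equation}
k_1=xP,\quad k_2=yP',\quad k_3=\yb P',\quad k_4=\xb P,\qquad q=P+P' .
\end{equation}
We use units $q^2=1$ and drop the common factor $(-q^2/\mu^2)^{-\eps}$, which equals one after continuation to $-q^2=Q^2=\mu^2$.

The meson projection is $-{\rm Tr}[\slashed P\Gamma_{\rm I}\slashed P'\Gamma_{\rm II}]/[4(1-\eps)]$, which equals one on $\gamma_\perp^\sigma\otimes\gamma_{\perp\sigma}$. For outgoing gluon momenta $l$ and $l'$, the operator $-\frac14F^2$ has the vertex $i(l\!\cdot\! l'g^{\mu\nu}-l'^\mu l^\nu)$. Its three- and four-gluon vertices are those of QCD. The projected amplitude is $ig_s^2T/2$ times the tree color factor. At tree level the two gluons have virtualities $u$ and $v$, which gives $T_0=w/uv$.

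We use Feynman gauge and write the bare one-loop kernel as
\begin{equation}\label{bare}
T_1^{\rm bare}=e^{\gamma_E\eps}r_\Gamma\sym\sum_{i=1}^8t_i,\qquad
r_\Gamma=\frac{\Gamma(1+\eps)\Gamma(1-\eps)^2}{\Gamma(1-2\eps)} .
\end{equation}
The symmetric sum runs over $(x,y)$, $(y,x)$, $(\xb,\yb)$ and $(\yb,\xb)$. The thirty diagrams fall into eight classes:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item the operator in a self-energy on an external leg;
\item the operator in the gluon of the Abelian vertex correction;
\item the operator in a gluon of the ladder;
\item the operator in a gluon of the crossed ladder;
\item the operator in a loop gluon of the non-Abelian vertex correction;
\item gluonic corrections to the two-gluon vertex of the operator;
\item the three-gluon vertex of the operator, with two gluons on one quark line;
\item ordinary vertex and gluon self-energy corrections.
\end{enumerate}

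\subsection{Explicit form of the kernel}

The integrands and their reduction are given in Appendix~\ref{app:int}. We define
\begin{gather}
C_1=C_F-\frac{C_A}{2},\qquad \kappa=\frac{\eps}{1-\eps},\qquad b=\frac1{\eps(1-2\eps)},\nn\\
S(z)=\frac{1-z^{-\eps}}{\eps^2(1-z)},\qquad B(z)=b\,\frac{1-z^{1-\eps}}{1-z}.
\end{gather}
Three further integrals occur: the scalar three-mass triangle $\Phi$, the same triangle with numerator $-l_\perp^2$, denoted $\cJ$, and a finite box $Y$. Up to $O(\eps^2)$, and up to terms that cancel in the symmetric sum,
\begin{align}
t_1&=-\frac{2C_Fb}{v}\Big[(1-\eps)\Big(\frac{\xb^{-\eps}-1}{x}-\frac{\xb^{-\eps}}{2}\Big)+\frac12\Big],\label{t1}\\
t_2&=\frac{C_1}{v}\Big\{b+2\xb^{-\eps}\Big[\eps(1-\eps)b\,\yb S(\yb)+\big(\tfrac12+\eps\big)B(\yb)\Big]-2\yb S(\yb)-2B(\yb)\Big\},\\
t_3&=C_F\Big\{2(1-\eps)\,\yb^{-\eps}S(\xb)\Big(\frac1y-\frac{\eps^2b}{\yb}\Big)-\frac{1+\yb-2\eps}{y}\,\Phi\Big\},\\
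t_4&=C_1\Big\{\frac{T_0}{\eps^2}\Big[(x\yb)^{-\eps}+(1-x^{-\eps})(1-\yb^{-\eps})\Big]-\frac{2\yb^{-\eps}S(\xb)}{\xb y}\nn\\
&\qquad\quad-\frac{2\eps}{\yb}\Big(\frac{\ln\xb}{x}+\frac{\ln x}{\xb}\Big)+\frac{1+\yb}{y}\,\Phi\Big\},\\
t_5&=-\frac{C_A}{v}\Big\{\frac{\yb^{1-\eps}S(\xb)+b\,u^{-\eps}}{y}-\yb^{-\eps}\Big[\frac32B(\xb)-b-\frac b2\xb^{-\eps}\Big]+B(\yb)-b\nn\\
&\qquad\qquad-\Big(\frac{\yb}{y}+\frac12+\xb y\Big)\Phi-\frac{\cJ}{2(1-\eps)}-\kappa Y\Big\},\\
t_6&=\frac{C_A}{4uv}\Big\{b(w-1+2\eps)+2b\,u^{-\eps}+(2uv-1-w)\Phi+\Big(\frac{3+w}{1-\eps}-4\Big)\cJ\Big\},\\
t_7&=\frac{C_A}{2uv}\,b\,u^{-\eps}(1-v),\\
t_8&=\frac{b\,T_0u^{-\eps}}{2}\Big[-C_1\frac{2-\eps+2\eps^2}{\eps}-\frac{C_A}{2}+\frac{C_A(5-3\eps)-2n_f(1-\eps)}{3-2\eps}\Big].\label{t8}
\end{align}
In the symmetric sum the terms with $\Phi$, $\cJ$ and $Y$ largely cancel, leaving
\begin{equation}\label{TPhi}
T_\Phi=2\eps\,C_F\frac{x\xb+y\yb}{uv}\,\Phi+\kappa\,C_A\Big[\frac{4\cJ}{uv}+\sym\frac Yv\Big].
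\end{equation}
The double poles cancel as well. The simple poles are
\begin{equation}\label{poles}
\frac1\eps\Big[2\beta_0T_0-C_F\sym\frac{3+2\ln\xb}{\xb y}\Big].
\end{equation}
The first term is removed by the renormalization of the coupling and of $F^2$. The second is the one-loop evolution kernel acting on $T_0$, and is absorbed into the DAs. The finite part is
\begin{align}\label{T1}
T_1&=T_0\Big[\beta_0\Big(\frac{10}{3}-\ln uv\Big)+C_F(3\ln uv-16)+\frac{14}{3}C_A-4C_1\ln\frac x\xb\ln\frac y\yb\Big]+2(C_F-C_A)\Big(\frac1u+\frac1v\Big)\nn\\
&\quad+C_F\sym\Big[\frac{\ln\xb\,(\ln\xb+2\ln\yb)}{\xb y}+\frac{\ln\xb}{x}\Big(\frac1\yb-\frac2y\Big)\Big].
\end{align}
The NLO kernel was first obtained in \cite{Dai}, and we claim no novelty for \eqref{T1}. We have not compared the two expressions term by term. What we need here is the next order in $\eps$.

\subsection{Projection on the asymptotic distribution amplitude}

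The projection of a symmetric sum is $8\int dx\,dy\,uv\,t_i$. Once $T_\Phi$ is set aside, all the integrals are elementary. For example,
\begin{equation}
\int_0^1\!dx\,x\xb\,S(\xb)=-\frac{1}{2\eps(2-\eps)},\qquad
\int_0^1\!dx\,xS(\xb)=-\frac1{\eps(1-\eps)},\qquad
\int_0^1\!dx\,xB(\xb)=b\,\frac{1-\eps}{2-\eps}.
\end{equation}
The projection of $T_\Phi$ is derived in Appendix~\ref{app:phi}. Table~\ref{tab} lists the results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|cccc}
class & factor & $\eps^{-2}$ & $\eps^{-1}$ & $\eps^0$ & $\eps$\\\hline
1 & $C_F$ & & & $-7$ & $-27/2$\\
2 & $C_1$ & & & $3$ & $19/2$\\
3 & $C_F$ & & $-2$ & $2$ & $13/2$\\
4 & $C_1$ & $4$ & $16$ & $30$ & $48$\\
5 & $C_A$ & & & $-10$ & $-77/2$\\
6 & $C_A$ & & $3$ & $18$ & $48$\\
7 & $C_A$ & & $3$ & $11$ & $113/4$\\
8 & $C_1$ & $-4$ & $-14$ & $-39$ & $-187/2$\\
8 & $C_A$ & & $-5$ & $-52/3$ & $-1487/36$\\
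8 & $\beta_0$ & & $2$ & $22/3$ & $331/18$\\
$T_\Phi$ & $C_F$ & & & & $8\zeta_3-2/3$\\
$T_\Phi$ & $C_A$ & & & $-4$ & $-16$
\end{tabular}
\caption{Laurent coefficients of $\langle\sum_{\rm sym}t_i\rangle$. The terms with $\Phi$, $\cJ$ and $Y$ are collected in the last two rows. In class 8, $n_f$ has been traded for $\beta_0$.}\label{tab}
\end{table}

The poles add up to $2\beta_0/\eps$, since the collinear term in \eqref{poles} projects to zero. Multiplying by $e^{\gamma_E\eps}r_\Gamma=1-\zeta_2\eps^2/2+\dots$ and subtracting the pole, we obtain
\begin{align}
\langle T_1\rangle&=\frac{22}{3}\beta_0-11C_F+\frac23C_A,\label{avT1}\\
\langle T_{11}\rangle&=\Big(\frac{331}{18}-\zeta_2\Big)\beta_0+\Big(8\zeta_3-\frac{131}{3}\Big)C_F-\frac{14}{9}C_A .\label{avT11}
\end{align}

\section{From the kernel to the form factor at NNLO}\label{sec:result}

We evaluate \eqref{return} at the fixed point, where $\eps=-\beta_0a+O(a^2)$. This gives
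\begin{equation}
H_2=H_2^{\rm fp}+\beta_0\langle T_{11}\rangle .
\end{equation}
Inserting \eqref{H2fp}, \eqref{avT11}, \eqref{g3} and \eqref{betas} yields \eqref{H2}, and completes the derivation of \eqref{main}.

\subsection{A general distribution amplitude}

Write $\phi=\phi_*+\delta\phi$ at the scale $Q$. Then
\begin{equation}\label{general}
\Theta_\pi=\Theta_*-\frac{C_Ff_\pi^2\alpha_s^2}{4N_c}(\beta_0+\beta_1a)\,(2\phi_*+\delta\phi)\otimes(T_0+aT_1)\otimes\delta\phi
+O(\alpha_s^4\,\delta\phi,\ \alpha_s^5).
\end{equation}
If $\delta\phi$ is of order $\alpha_s$, as it is for $\phi=6x\xb$, this is the complete NNLO result. For a general input the slowest component of $\delta\phi$ is the second Gegenbauer moment. It decreases as $\alpha_s^{25C_F/(6\beta_0)}$, which is $\alpha_s^{50/81}$ for $n_f=3$. This gives the remainder quoted in the Introduction.

\subsection{Checks}

\paragraph{The one-loop coefficient.} The diagrammatic result \eqref{avT1}, together with the correction \eqref{phi1} to each DA, gives $H_1=\langle T_1\rangle+4C_F-\frac23\beta_0$. This equals the value found independently from \eqref{Hfp}, in all three color structures.

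\paragraph{The $\beta_0^2$ term.} At leading order in $n_f$ only chains of quark bubbles contribute. With $e=\beta_0a$, the four-dimensional kernel is
\begin{equation}
T=\frac{T_0}{(1-eU)(1-eU')},\qquad U=\tfrac53-\ln u,\qquad U'=\tfrac53-\ln v,
\end{equation}
and $\phi_*\propto(x\xb)^{1+e}$ \cite{Mikhailov}. The projection of $T_0$ is $[(3+2e)/(3+3e)]^2$. Averaging with the normalized weight $\phi_*T_0\phi_*$ gives $\frac{22}{3}-(8-4\zeta_2)e$ for $U+U'$, and $\frac{275}{6}-2\zeta_2$ for $U^2+UU'+U'^2$. Hence
\begin{equation}
H=1+\frac{20}{3}e+\Big(\frac{607}{18}+2\zeta_2\Big)e^2+\dots,
\end{equation}
in agreement with \eqref{H2}. This is a two-loop test that uses no conformal input for the kernel.

\paragraph{The $\beta_1$ term.} Give the sea quarks their own Casimir $C_s$, and keep the terms proportional to $b_1=-2C_sn_f$, the corresponding part of $\beta_1$. The gluon self-energy contains $b_1a^2[\ln(-p^2/\mu^2)-c]$. Inserting it into the Adler function and using \eqref{DRG} gives $g_3\supset(\frac{23}{2}-12\zeta_3)b_1$. Equation \eqref{H2fp} then predicts $H_2\supset(\frac{257}{12}-16\zeta_3)b_1$.

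The direct calculation has three parts. The self-energies of the two hard gluons give $(2c+4)b_1$. The exponent of $\phi_*\propto(x\xb)^{1+b_1a^2}$ gives $-\frac23b_1$. Finally, the operator can act inside the sea-quark loop. That subdiagram is \eqref{tripleK} at $\eps=\eta=0$, with its constant fixed by the self-energy at zero momentum transfer. It adds
\begin{equation}
\frac{b_1}{uv}\,\big[c\,w+1+u\ln u+v\ln v-2j\big]
\end{equation}
to $T_2$, with $j$ defined in \eqref{jdef}. Its projection is $(\frac{107}{12}-8\zeta_3)b_1$. The three parts add up to the predicted value.

\paragraph{The $\eps$ dependence of the numerators.} On the triple cut of $\Phi$, each quark line carries an on-shell $q\bar qgg$ amplitude. In the notation of Appendix~\ref{app:int}, the amplitude on the first line is the Abelian one times $(T^cT^aD_1+T^aT^cD_2)/(D_1+D_2)$, and similarly on the second. The total coefficient of $\Phi$ must therefore be proportional to
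\begin{equation}
C_F-\frac{C_A}{2}\,\frac{D_1D_3+D_2D_4}{uv}=C_F-\frac{C_A\,w}{2\Delta^2}.
\end{equation}
Reducing $\cJ$, $Y$ and the $O(\eps^2)$ term of \eqref{n4b} to $\Phi$, we find this factor times $2(\kappa w-\eps\Delta^2)/uv$. The condition holds exactly in $\eps$, and it ties together classes 3 to 6.

\medskip
The remaining color structures of $H_2$ follow from the same derivation, but we have no separate two-loop calculation of them.

\section{Numerical results}\label{sec:num}

For $N_c=3$, equations \eqref{H1} and \eqref{H2} become
\begin{equation}
H_1=\frac{20}{3}\beta_0-\frac{22}{3},\qquad
H_2=\Big(\frac{607}{18}+\frac{\pi^2}{3}\Big)\beta_0^2+\Big(\frac{3553}{18}-24\zeta_3\Big)\beta_0-\frac{4910}{3}-232\zeta_3 .
\end{equation}
For $n_f=3$ we have $\beta_0=9$, $\beta_1=64$ and $\beta_2=3863/6$, so that $H_1=158/3$ and $H_2=\frac{8614}{3}+27\pi^2-448\zeta_3\simeq2599.3$. The form factor is
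\begin{equation}\label{numQ}
\Theta_*=-18f_\pi^2\alpha_s^2(Q)\Big[1+14.94\,\frac{\alpha_s}{\pi}+190.3\Big(\frac{\alpha_s}{\pi}\Big)^2\Big].
\end{equation}
At $\alpha_s(Q)=0.2$ the two corrections are $0.95$ and $0.77$ times the leading term. The series at $\mu=Q$ is thus not usable even at a rather small coupling.

The reason is that the exchanged gluons have virtualities well below $Q^2$. Write the bracket in \eqref{numQ} as $1+\theta_1a+\theta_2a^2$, and re-expand in the coupling at a scale $\mu$, keeping the DA at the scale $Q$. With $\ell=\ln(Q^2/\mu^2)$,
\begin{equation}
\theta_1\to\theta_1-2\beta_0\ell,\qquad \theta_2\to\theta_2-(3\beta_0\theta_1+2\beta_1)\ell+3\beta_0^2\ell^2 .
\end{equation}
The prescription of Brodsky, Lepage and Mackenzie \cite{BLM} removes the $\beta_0$ term of $H_1$. It gives $\ell=10/3$, a choice fixed by the NLO result alone. Then
\begin{equation}\label{numBLM}
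\Theta_*=-18f_\pi^2\alpha_s^2(\mu)\Big[1-0.056\,\frac{\alpha_s}{\pi}-3.83\Big(\frac{\alpha_s}{\pi}\Big)^2\Big],\qquad \mu=e^{-5/3}Q\simeq0.19\,Q .
\end{equation}
At $\alpha_s(\mu)=0.35$ the NNLO correction is about $-5\%$. The two-loop term therefore confirms that the large coefficients in \eqref{numQ} come almost entirely from the choice of scale.

A scale $\mu\gtrsim1.5$ GeV corresponds to $Q\gtrsim8$ GeV. This lies far above the range of present lattice data \cite{lattice}, and we do not compare with them. At lower $Q$ one needs transverse-momentum effects of the kind modeled in \cite{CLMT}, which are not included here.

\section{Conclusions}

We have extended the hard-scattering prediction for the trace form factor of the pion from order $\alpha_s^3$ to order $\alpha_s^4$, for the part normalized by $f_\pi$. At the fixed point in $4-2\eps$ dimensions this part is given to all orders by \eqref{exact}. Together with the $O(\eps)$ one-loop kernel, this determines the two-loop coefficient \eqref{H2} in four-dimensional QCD with a running coupling. Through \eqref{trace} it fixes the corresponding contribution to $A_\pi+3D_\pi$ at the same order.

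The method gives one projection of the two-loop kernel, and not its dependence on the momentum fractions. The NNLO coefficients of the higher conformal waves remain open, as do those of $A_\pi$ and $D_\pi$ separately. Equation \eqref{H2} provides an analytic constraint for a future two-loop calculation of the full $F^2$ kernel.

\appendix

\section{Integrands of the one-loop diagrams}\label{app:int}

Let $l=rP+sP'+l_\perp$ and $l'=q-l$ be the momenta of the gluons leaving the operator, and set $t=-l_\perp^2$. Every denominator has the form $(r-r_0)(s-s_0)-t$, with the following values of $(r_0,s_0)$:
\begin{equation}
\begin{array}{cccccccc}
L=l^2 & L'=l'^2 & D_0 & D_1 & D_2 & D_3 & D_4 & E\\
(0,0) & (1,1) & (x,y) & (x,0) & (0,y) & (1,y) & (x,1) & (1,\yb)
\end{array}
\end{equation}
The invariant associated with two denominators is $(r_0-r_0')(s_0-s_0')$. The measure is $\int=\int d^dl/(i\pi^{d/2}r_\Gamma)$, and we abbreviate $W=2l\!\cdot\! l'=1-L-L'$. After the Dirac algebra and the average over the direction of $l_\perp$,
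\begin{gather}
t_1=-\frac{2C_F}{v}\int\frac{n_1}{LL'D_1},\qquad
t_2=\frac{C_1}{v}\int\frac{n_2}{LL'D_1E},\qquad
t_3=C_F\int\frac{n_3}{LL'D_0D_2},\nn\\
t_4=C_1\int\frac{n_4}{LL'D_0D_2D_4},\qquad
t_5=-\frac{C_A}{v}\int\frac{n_5}{LL'D_0D_2},\qquad
t_7=-\frac{C_A}{2v}\int\frac{n_7}{LD_0D_2},\nn\\
t_6=\frac{C_A}{2uv}\int\Big[\frac{n_6}{LL'D_0}-\frac{(1-\eps)W+t/(2-2\eps)}{LL'}+\frac{u-\frac32w-(5-4\eps)t/(1-\eps)}{LD_0}\Big].
\end{gather}
The three terms of $t_6$ are the gluon triangle, the bubble with a four-gluon vertex, and the bubble with the three-gluon vertex of the operator. Class 8 consists of the standard on-shell vertex and gluon self-energy. With $\delta=s-y$ and $\xi=x-r$, the numerators are
\begin{align}
n_1&=(1-\eps)Ws+\bar sD_1,\\
n_2&=W\big[\xi(\yb-s)+\eps(s\bar r+t)\big]-(\xi+D_1)(\yb-s-E)-\kappa t,\\
n_3&=(1-2\eps)Wr+\yb r+\bar rL-rL',\\
n_4&=W\big[r\bar s+\delta\xi+(2+\eps)t\big]-D_1D_3-\frac{t}{1-\eps},\\
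n_5&=W\big(t+\yb r-\xb\delta-\tfrac12D_2\big)+(\yb r+\xb s)(\delta-D_2)-\frac{t\,(1+D_2/2)}{1-\eps},\\
n_6&=-\frac{t\,[(5-4\eps)W-4-w-D_0]}{2(1-\eps)}-\frac W2(W+3w+D_0)+(1-v-L+D_0)(1-u-L'+D_0),\\
n_7&=2t+(\yb-y)r-(\xb-x)\delta-2D_2 .
\end{align}
The ladder is originally a pentagon with denominator $LL'D_0D_2D_3$ and numerator
\begin{equation}
-(1-2\eps)Wt+\delta(rL'-\bar rL)+\yb rD_3+y\bar rD_2 .
\end{equation}
The identities $\delta=D_2-D_3$ and $t=-\bar rD_2-rD_3$ split it into the box $t_3$ and its image under $(x,y)\to(\xb,\yb)$.

The rest of the reduction is algebraic, since differences of denominators are linear in $r$ and $s$:
\begin{gather}
L-D_2=yr,\qquad D_2-D_0=x\delta,\qquad L-D_1=xs,\qquad L'-E=y\bar r,\nn\\
L'-D_4=\xb\bar s,\qquad D_4-D_0=\yb\xi,\qquad L'-L=1-r-s,\qquad t=rs-L .
\end{gather}
For the crossed ladder it is convenient to write
\begin{equation}\label{n4b}
n_4=W(r-L-D_0)+D_0-D_2D_4+\xi D_2+\delta D_4-\eps(L+L')t-\eps\kappa t,
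\end{equation}
and to use $r-L=(\yb L-D_2)/y=(xL'-D_4)/\xb$. The last term of \eqref{n4b} multiplies a finite integral and is of order $\eps^2$. The remaining boxes are split with
\begin{equation}\label{pf}
\yb=L'+\frac{\yb}{y}L-\frac{D_0}{x}+\frac{y-x}{xy}D_2=\frac{D_2-D_0}{x}+\frac{L'-D_4}{\xb}
\end{equation}
and the images of these identities.

A bubble with invariant $z$ equals $b\,z^{-\eps}$. With numerator $t$ it equals $(1-\eps)b\,z^{1-\eps}/(6-4\eps)$, and a linear numerator is evaluated at the midpoint. Consider next a triangle with invariants $0$, $z_0$ and $z_0z$. Combining the two null-separated denominators first gives $z_0^{-1-\eps}S(z)$ for numerator $1$, and $-\frac12z_0^{-\eps}B(z)$ for numerator $t$. What remains is
\begin{equation}
\Phi=\int\frac{1}{LL'D_0},\qquad \cJ=\int\frac{t}{LL'D_0},\qquad Y=\int\frac{t}{LL'D_0D_2}.
\end{equation}
These steps give \eqref{t1}--\eqref{t8}.

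\section{Integrals of the three-mass triangle}\label{app:phi}

In \eqref{TPhi} we need $\Phi$ only at $\eps=0$, where
\begin{equation}
\Phi=\frac g\Delta,\qquad g=2{\rm Li}_2(x)-2{\rm Li}_2(y)+\ln u\,\ln\frac\xb\yb,\qquad
\partial_xg=-\frac{\ln v}{x}-\frac{\ln u}{\xb}.
\end{equation}
Below, $\iint$ denotes integration over the unit square. The principal values of $\int_0^1dy/(x-y)$ and $\int_0^1dy\,\ln y/(x-y)$ are $\ln(x/\xb)$ and ${\rm Li}_2(x)+\frac12\ln^2x-2\zeta_2$. They give
\begin{equation}
\iint\Phi=\int_0^1\!dx\Big[4{\rm Li}_2(x)\ln\frac x\xb+\ln\xb\,\big(2{\rm Li}_2(x)+\ln^2x-4\zeta_2\big)\Big]=6\zeta_3 .
\end{equation}
Direct integration gives $\iint\Delta^2\Phi=\frac32$. With $f=1-x-y$ one has the identity
\begin{equation}
\partial_x(x\xb f\Phi)+\partial_y(y\yb f\Phi)=\big[1-3(x\xb+y\yb)-\Delta^2\big]\Phi+f\ln\frac vu .
\end{equation}
The left side integrates to zero and the last term to one. Since $u+v=1-x\xb-y\yb-\Delta^2$, we conclude that
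\begin{equation}\label{Ia}
\iint(x\xb+y\yb)\Phi=2\zeta_3-\frac16,\qquad \iint(u+v)\Phi=4\zeta_3-\frac43 .
\end{equation}

Expressing $t$ through $L$, $L'$ and $D_0$ gives $\cJ=-b/2+j+O(\eps)$, where
\begin{equation}\label{jdef}
\Delta^2j=-uv\,\Phi-\tfrac12\Lambda,\qquad \Lambda=v(x+y)\ln v+u(\xb+\yb)\ln u .
\end{equation}
The function $j$ is regular at $x=y$ and satisfies
\begin{equation}
4j=(\partial_x-\partial_y)\frac{uv\,\Phi}{\Delta}+(u+v)\Phi-\frac{\Lambda}{\Delta^2}.
\end{equation}
We integrate each term as a Hadamard finite part at $\Delta=0$. The total derivative drops out, and the finite part of the last integral is
\begin{equation}
\iint\frac\Lambda{\Delta^2}=4\int_0^1\!dx\,x\ln x\,\Big[(3x-2)\ln\frac x\xb-3\Big]=2 .
\end{equation}
Therefore $\iint j=\frac14\iint(u+v)\Phi-\frac12=\zeta_3-\frac56$.

For the box, the first identity in \eqref{pf} gives, at $\eps=0$,
\begin{equation}
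uY=\tfrac12\big[(1+x)\ln\yb-\xb\ln\xb\big]+\frac1\Delta\Big[u\xb\,\Phi+\tfrac12\xb(x+y)\ln v+u\ln u\Big].
\end{equation}
The first term integrates to $-\frac58$. Symmetrized in $x$ and $y$, the second becomes $-\frac12u\Phi-\frac14(x+y)\ln v$, whose logarithmic part integrates to $+\frac58$. Hence $\iint uY=-\frac14\iint(u+v)\Phi$ and $\iint(j+uY)=-\frac12$. Combining this with \eqref{Ia},
\begin{equation}
\langle T_\Phi\rangle=4\eps C_F\Big(2\zeta_3-\frac16\Big)-4\kappa C_A(b+1)
=\eps C_F\Big(8\zeta_3-\frac23\Big)-C_A(4+16\eps)+O(\eps^2),
\end{equation}
as listed in Table~\ref{tab}.

\begin{thebibliography}{99}

\bibitem{anomaly} J.C.~Collins, A.~Duncan and S.D.~Joglekar, Phys. Rev. D {\bf 16} (1977) 438; N.K.~Nielsen, Nucl. Phys. B {\bf 120} (1977) 212.

\bibitem{Kumano} S.~Kumano, Q.-T.~Song and O.V.~Teryaev, Phys. Rev. D {\bf 97} (2018) 014020.

\bibitem{lattice} D.C.~Hackett, P.R.~Oare, D.A.~Pefkou and P.E.~Shanahan, Phys. Rev. D {\bf 108} (2023) 114504; B.~Wang et al., Phys. Rev. D {\bf 109} (2024) 094504.

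\bibitem{BRA} W.~Broniowski and E.~Ruiz Arriola, \emph{Gravitational form factors of the pion and meson dominance}, arXiv:2405.07815.

\bibitem{TMY} X.-B.~Tong, J.-P.~Ma and F.~Yuan, Phys. Lett. B {\bf 823} (2021) 136751; JHEP {\bf 10} (2022) 046.

\bibitem{CLMT} C.~Corian\`o, H.-n.~Li, D.~Melle and L.~Torcellini, \emph{The gravitational form factor of the pion in perturbative QCD with a dilaton interaction}, arXiv:2606.10993; see also C.~Corian\`o, D.~Melle and L.~Torcellini, arXiv:2609.22930.

\bibitem{Dai} J.~Dai, F.~Feng, Y.~Jia, X.-B.~Tong and Z.-Y.~Wang, \emph{Next-to-leading-order QCD corrections to pion gravitational form factors}, arXiv:2611.41527.

\bibitem{BMMSch} V.M.~Braun, A.N.~Manashov, S.~Moch and J.~Schoenleber, JHEP {\bf 09} (2020) 117.

\bibitem{Shi} B.-X.~Shi, \emph{Next-to-next-to-leading-order QCD prediction for the doubly virtual pion transition form factor}, arXiv:2612.00505.

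\bibitem{MMP} B.~Meli\'c, D.~M\"uller and K.~Passek-Kumeri\v cki, Phys. Rev. D {\bf 68} (2003) 014013.

\bibitem{Crewther} R.J.~Crewther, Phys. Rev. Lett. {\bf 28} (1972) 1421.

\bibitem{ERBL} A.V.~Efremov and A.V.~Radyushkin, Phys. Lett. B {\bf 94} (1980) 245; G.P.~Lepage and S.J.~Brodsky, Phys. Rev. D {\bf 22} (1980) 2157.

\bibitem{BMMS3} V.M.~Braun, A.N.~Manashov, S.~Moch and M.~Strohmaier, JHEP {\bf 06} (2017) 037.

\bibitem{Muller} D.~M\"uller, Phys. Rev. D {\bf 49} (1994) 2525; Phys. Rev. D {\bf 51} (1995) 3855.

\bibitem{KSZ} H.~Kluberg-Stern and J.B.~Zuber, Phys. Rev. D {\bf 12} (1975) 467.

\bibitem{BMMSconf} V.M.~Braun, A.N.~Manashov, S.~Moch and M.~Strohmaier, Phys. Lett. B {\bf 793} (2019) 78.

\bibitem{OP} H.~Osborn and A.C.~Petkou, Annals Phys. {\bf 231} (1994) 311.

\bibitem{BMS} A.~Bzowski, P.~McFadden and K.~Skenderis, JHEP {\bf 03} (2014) 111; JHEP {\bf 11} (2018) 159.

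\bibitem{FMMR} D.Z.~Freedman, S.D.~Mathur, A.~Matusis and L.~Rastelli, Nucl. Phys. B {\bf 546} (1999) 96.

\bibitem{GR} H.R.~Grigoryan and A.V.~Radyushkin, Phys. Lett. B {\bf 650} (2007) 421.

\bibitem{Adler} S.G.~Gorishny, A.L.~Kataev and S.A.~Larin, Phys. Lett. B {\bf 259} (1991) 144; L.R.~Surguladze and M.A.~Samuel, Phys. Rev. Lett. {\bf 66} (1991) 560; P.A.~Baikov, K.G.~Chetyrkin, J.H.~K\"uhn and J.~Rittinger, JHEP {\bf 07} (2012) 017.

\bibitem{Mikhailov} S.V.~Mikhailov, Phys. Lett. B {\bf 431} (1998) 387.

\bibitem{BLM} S.J.~Brodsky, G.P.~Lepage and P.B.~Mackenzie, Phys. Rev. D {\bf 28} (1983) 228.

\end{thebibliography}
\end{document}
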